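# A Hahn–Banach proof of well-posedness for weakly coercive nonlinear diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinoschi proved that the equation $y_t-\Delta\,\partial j(t,y)\ni f$ with Robin boundary conditions is solved by the null minimizer of a Brezis–Ekeland functional. In her theorem $j$ is only measurable in time, $j$ and $j^*$ are superlinear, and $j$ satisfies a symmetry condition. We give a short proof in which one application of the Hahn–Banach theorem produces the solution. It needs no approximate problem, no compactness argument and no earlier existence theorem for a nonlinear equation. It also shows that existence and uniqueness of the null minimizer do not require the symmetry condition. An explicit example shows that the finite-energy condition in the uniqueness statement cannot be dropped.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^N$ be a bounded open set with smooth boundary $\Gamma$, and let $\alpha,T>0$. Put $Q_t=(0,t)\times\Omega$ and $Q=Q_T$. We study

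$$
y_t-\Delta w=f,\quad w\in\partial j(t,y)\ \text{ in }Q,\qquad \partial_\nu w+\alpha w=0\ \text{ on }(0,T)\times\Gamma,\qquad y(0)=y_0 .
$$

We use the framework of Marinoschi [12]. Let $A$ be $-\Delta$ with the Robin condition, and set

$$
V=H^1(\Omega),\qquad \|v\|_V^2=\int_\Omega|\nabla v|^2+\alpha\int_\Gamma v^2,\qquad X=\{\psi\in W^{2,\infty}(\Omega):\partial_\nu\psi+\alpha\psi=0\text{ on }\Gamma\}.
$$

The dual norm on $V'$ is given by $\|h\|_*^2=\langle h,A^{-1}h\rangle$. Both $L^1(\Omega)$ and $V'$ embed in $X'$. For $w\in L^1(\Omega)$, define $Aw\in X'$ by $\langle Aw,\psi\rangle=\int_\Omega wA\psi$.

The data are $f\in L^\infty(Q)$ and $y_0\in V'$. We put $g=A^{-1}f$, which belongs to $L^\infty(Q)$ by elliptic regularity.

Let $j^*(t,s)=\sup_r\,(rs-j(t,r))$. We abbreviate $j(t,y(t,x))$ to $j(y)$, and likewise for $j^*$. Our standing hypothesis is:

**(H)** The function $j(t,\cdot):\mathbb R\to\mathbb R$ is convex for a.e. $t$, and $j(\cdot,r),\,j^*(\cdot,r)\in L^1(0,T)$ for every $r\in\mathbb R$.

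The symmetry condition is:

**(S)** There are constants $\gamma_1,\gamma_2$ with $j(t,-r)\le\gamma_1j(t,r)+\gamma_2$ for a.e. $t$ and all $r$.

Consider pairs $(y,w)\in L^1(Q)^2$ that satisfy the linear equation

$$
y\in W^{1,1}([0,T];X'),\qquad y'+Aw=f,\qquad y(0)=y_0. \tag{1}
$$

Such a pair is a *weak solution* if $w\in\partial j(t,y)$ a.e. in $Q$. It has *finite energy* if $j(y),j^*(w)\in L^1(Q)$. Let $U$ be the set of finite-energy pairs that satisfy (1) and $y(T)\in V'$. On $U$ define

$$
J(y,w)=\int_Q\big(j(y)+j^*(w)-gy\big)+\tfrac12\|y(T)\|_*^2-\tfrac12\|y_0\|_*^2 .
$$

**Theorem 1.** *Assume (H).*

*(a) The functional $J$ has exactly one minimizer $(y,w)$ on $U$. This minimizer is a weak solution, $J(y,w)=0$, and $y\in L^\infty(0,T;V')$.*

*(b) If (S) also holds, then $(y,w)$ is the only weak solution of finite energy.*

### Relation to Marinoschi's theorem

The main result of [12], Theorem 4.3, assumes $N\le3$ and (S). It takes $j$ measurable in $t$ and convex and continuous in $r$, and it requires

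$$
j(\cdot,0),\,j^*(\cdot,0)\in L^\infty(0,T),\qquad \frac{j(t,r)}{|r|}\to\infty,\quad\frac{j^*(t,r)}{|r|}\to\infty\quad\text{as }|r|\to\infty,\text{ uniformly in }t.
$$

These conditions imply (H). Given $s$, choose $\rho$ such that $j(t,r)\ge|s||r|$ for $|r|\ge\rho$. For $|r|\le\rho$ use $-j(t,r)\le j^*(t,0)$. This gives

$$
-j(t,0)\le j^*(t,s)\le\rho|s|+|j^*(t,0)| .
$$

Since $j=j^{**}$, the same argument bounds $j(\cdot,r)$. The supremum defining $j^*$ can then be restricted to rational $r$, so $j^*(\cdot,s)$ is measurable.

The conclusions of [12, Theorem 4.3] are that $J$ has a minimizer with $y\in L^\infty(0,T;V')$, that the minimum is zero, and that the minimizer is the unique weak solution. The uniqueness class is specified in the proof there: competing solutions belong to $U$ and satisfy $y\in L^\infty(0,T;V')$. All such solutions have finite energy, so Theorem 1 contains this result. Some restriction on the class is necessary. Section 6 shows that uniqueness among *all* weak solutions is false under the hypotheses of [12].

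### Previous work

The variational principle is due to Brezis and Ekeland [3] and Nayroles [14].

Barbu, Da Prato and Röckner [2] treated time-independent superlinear potentials with superlinear conjugate and a symmetry condition. They considered a stochastic Dirichlet problem and used Yosida approximation and weak compactness in $L^1$. Their notion of solution also includes finite energy.

The proof in [12] is the simplest I know for the time-dependent theorem. It replaces $\partial j$ by a two-parameter regularization and solves the regularized equation by the main theorem of [11]. It then derives uniform estimates and passes to the limit twice, using the Dunford–Pettis and Arzelà–Ascoli theorems and weak lower semicontinuity. Finally it identifies the limit through an energy identity that requires (S). The approach is developed further in the monograph [13], whose text I have not consulted.

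Duality proofs that a Brezis–Ekeland functional has minimum zero go back to Auchmuty [1] and Ghoussoub and Tzou [6]; see also [5]. Pinzi, Riva and Savaré [15] recently gave a duality proof for De Giorgi's functional. These works use Hilbert or reflexive spaces, whereas $y$ and $w$ here lie in $L^1$ and obey no power growth bounds.

### What is new

1. Proposition 2 replaces the entire construction in [12], including the existence theorem imported from [11], by one Hahn–Banach extension.
2. One inequality, Lemma 4, then gives the inclusion $w\in\partial j(t,y)$, minimality on all of $U$, the $L^\infty(0,T;V')$ bound, and uniqueness.
3. The hypotheses are weaker. Part (a) does not use (S), the dimension is arbitrary, and uniform bounds in time are replaced by integrability.
4. Proposition 5 gives an explicit example of nonuniqueness without finite energy.

Proposition 2 combines the self-duality idea of [5, 6] with the classical linear method of extending a functional from the range of the adjoint operator, as in Lions [10]. The use of Jensen's inequality for a sub-Markovian smoothing in Lemma 4 comes from [2, Lemma 3.1] and [12, Lemma 4.1]. No result of these works is used below.

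## 2. Standard tools

**Convexity.** The Fenchel–Young inequality states that $j(t,r)+j^*(t,s)\ge rs$, with equality exactly when $s\in\partial j(t,r)$. In particular,

$$
j(t,r)\ge-j^*(t,0),\qquad j^*(t,s)\ge-j(t,0). \tag{2}
$$

A convex function on $[-k,k]$ is bounded above by the larger of its endpoint values. So (H) and (2) give

$$
\sup_{|r|\le k}\big(|j(\cdot,r)|+|j^*(\cdot,r)|\big)\in L^1(0,T)\qquad\text{for every }k\in\mathbb N. \tag{3}
$$

For a.e. $t$, the functions $j(t,\cdot)$ and $j^*(t,\cdot)$ are therefore finite, continuous and conjugate to each other.

**Hahn–Banach** [16, Theorem III.5]. Let $P$ be a real-valued convex function on a real vector space $E$. A linear functional on a subspace that is bounded above by $P$ there has a linear extension $L$ to $E$ with $L\le P$.

**The linear heat semigroup** $S_\varepsilon=e^{-\varepsilon A}$. We need two classical facts.

- The operators $S_\varepsilon$ are self-adjoint on $L^2(\Omega)$, preserve positivity and satisfy $S_\varepsilon1\le1$. They form a strongly continuous contraction semigroup on $L^1(\Omega)$ and on $V'$. This follows from the spectral theorem and from [4, §§1.3–1.4], because $\|\cdot\|_V^2$ is a Dirichlet form.
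- For $\varepsilon>0$, the map $S_\varepsilon:L^2(\Omega)\to X$ is bounded. Indeed, it maps into every $D(A^m)$, and $D(A^m)\subset C^2(\overline\Omega)$ for large $m$ by elliptic regularity.

By transposition, $S_\varepsilon$ maps $X'$ boundedly into $L^2(\Omega)$. This agrees with its action on $L^1(\Omega)$ and on $V'$, since $L^2(\Omega)$ is dense in both.

We write $p_\varepsilon=S_\varepsilon p$, acting in $x$ only. If $p\in L^1(Q)$, then $p_\varepsilon\to p$ in $L^1(Q)$ by dominated convergence. We also have

$$
h\in L^1(\Omega),\quad \liminf_{\varepsilon\to0}\|h_\varepsilon\|_*\le K\quad\Longrightarrow\quad h\in V',\quad\|h\|_*\le K, \tag{4}
$$

because $|\int_\Omega h\psi|=\lim|\int_\Omega h_\varepsilon\psi|\le K\|\psi\|_V$ for all $\psi\in X$.

## 3. A pair with $J\le0$

**Proposition 2.** *There is $(y,w)\in U$ with $J(y,w)\le0$.*

*Proof.* On $E=L^\infty(Q)\times L^\infty(Q)\times V$ define the convex function

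$$
P(a,b,v)=\int_Q\big(j^*(g+a)+j(b)\big)+\tfrac12\|v\|_V^2+\tfrac12\|y_0\|_*^2 .
$$

By (3), it is finite and bounded on bounded sets.

*Step 1: extension.* Let $\varphi\in C^1([0,T];X)$. We have $\int_\Omega gA\varphi=\int_\Omega f\varphi$ and $\int_\Omega\varphi_tA\varphi=\frac12\frac{d}{dt}\|\varphi\|_V^2$. Hence Fenchel–Young gives

$$
\begin{aligned}
P\big(-\varphi_t,A\varphi,\varphi(T)\big)
&\ge\int_Q(g-\varphi_t)A\varphi+\tfrac12\|\varphi(T)\|_V^2+\tfrac12\|y_0\|_*^2\\
&=\int_Qf\varphi+\tfrac12\|\varphi(0)\|_V^2+\tfrac12\|y_0\|_*^2\\
&\ge\int_Qf\varphi+\langle y_0,\varphi(0)\rangle .
\end{aligned}
$$

The linear map $\varphi\mapsto(-\varphi_t,A\varphi,\varphi(T))$ is injective, so the last line defines a linear functional on its range. By Hahn–Banach there is a linear functional $L\le P$ on $E$ such that

$$
L\big(-\varphi_t,A\varphi,\varphi(T)\big)=\int_Qf\varphi+\langle y_0,\varphi(0)\rangle\qquad\text{for all }\varphi\in C^1([0,T];X). \tag{5}
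$$

It is continuous because $P$ is bounded on the unit ball.

*Step 2: $L$ is given by integrable functions.* For measurable $B\subset Q$ put $\mu(B)=L(\mathbf 1_B,0,0)$. For every $k>0$,

$$
\pm k\,\mu(B)\le P(\pm k\mathbf 1_B,0,0)=P(0)+\int_B\big(j^*(g\pm k)-j^*(g)\big).
$$

The last integrand is in $L^1(Q)$, so $\limsup_{|B|\to0}|\mu(B)|\le P(0)/k$. Since $k$ is arbitrary, $\mu(B)\to0$ as $|B|\to0$.

The finitely additive function $\mu$ is therefore countably additive and absolutely continuous. By Radon–Nikodym it has a density $y\in L^1(Q)$. The same argument in the second variable gives $w\in L^1(Q)$. Simple functions are dense in $L^\infty(Q)$, so for some $\zeta\in V'$,

$$
L(a,b,v)=\int_Q(ya+wb)+\langle\zeta,v\rangle .
$$

*Step 3: the linear equation.* Take $\varphi=\theta(t)\psi(x)$ in (5), with $\theta\in C^1[0,T]$ and $\psi\in X$. We obtain the identity

$$
\theta(T)\zeta-\theta(0)y_0-\int_0^T\theta'y\,dt=\int_0^T\theta\,(f-Aw)\,dt\qquad\text{in }X'.
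$$

Compactly supported $\theta$ give $y\in W^{1,1}([0,T];X')$ and $y'=f-Aw$. General $\theta$ then give $y(0)=y_0$ and $y(T)=\zeta$.

*Step 4: the bound on $J$.* The inequality $L(a-g,b,v)\le P(a-g,b,v)$ reads

$$
\int_Q\big(ya-j^*(a)\big)+\int_Q\big(wb-j(b)\big)+\Big(\langle y(T),v\rangle-\tfrac12\|v\|_V^2\Big)\le\int_Qgy+\tfrac12\|y_0\|_*^2 .
$$

The three terms on the left have suprema $\int_Qj(y)$, $\int_Qj^*(w)$ and $\frac12\|y(T)\|_*^2$ over $a$, $b$ and $v$, respectively.

To check the first, enumerate the rationals as $r_1=0,r_2,\dots$. At each point of $Q$, let $a_n$ be the first of $r_1,\dots,r_n$ that maximizes $yr_i-j^*(t,r_i)$. Then $a_n$ is a simple function, and $ya_n-j^*(a_n)$ increases from the integrable function $-j^*(t,0)$ to $j(y)$. Monotone convergence applies. The second term is treated in the same way, and the third is maximized by $v=A^{-1}y(T)$.

Consequently

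$$
\int_Qj(y)+\int_Qj^*(w)+\tfrac12\|y(T)\|_*^2\le\int_Qgy+\tfrac12\|y_0\|_*^2 .
$$

Together with (2), this shows that $j(y)$ and $j^*(w)$ are integrable. Thus $(y,w)\in U$ and $J(y,w)\le0$. ∎

## 4. Smoothing in space

**Lemma 3.** *If $(y,w)\in L^1(Q)^2$ satisfies (1), then for all $\varepsilon>0$ and $t\in[0,T]$,*

$$
\tfrac12\|y_\varepsilon(t)\|_*^2+\int_{Q_t}y_\varepsilon w_\varepsilon=\tfrac12\|S_\varepsilon y_0\|_*^2+\int_{Q_t}g\,y_{2\varepsilon}. \tag{6}
$$

*Proof.* Since $S_\varepsilon:X'\to L^2(\Omega)$ is bounded, we have $y_\varepsilon\in W^{1,1}([0,T];L^2(\Omega))$ and $w_\varepsilon\in L^1(0,T;L^2(\Omega))$. For a.e. $t$,

$$
\frac{d}{dt}\,\tfrac12\|y_\varepsilon\|_*^2=\int_\Omega y_\varepsilon'\,A^{-1}y_\varepsilon=\langle f-Aw,\,S_\varepsilon A^{-1}y_\varepsilon\rangle=\int_\Omega g\,y_{2\varepsilon}-\int_\Omega w_\varepsilon y_\varepsilon .
$$

Integrate in time. ∎

**Lemma 4.** *Let $p,q\in L^1(Q)$ satisfy $j(p),j^*(q)\in L^1(Q)$. For every measurable $B\subset Q$,*

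$$
\limsup_{\varepsilon\to0}\int_Bp_\varepsilon q_\varepsilon\le\int_Bpq .
$$

*All these integrals are well defined in $[-\infty,\infty)$.*

*Proof.* Fix $r\in\mathbb Q$ and apply $S_\varepsilon$ to the inequality $rp-j^*(t,r)\le j(p)$. The number $j^*(t,r)$ does not depend on $x$. Using $0\le S_\varepsilon1\le1$ and (2), we get

$$
rp_\varepsilon-j^*(t,r)\le S_\varepsilon[j(p)]-(1-S_\varepsilon1)\,j^*(t,r)\le S_\varepsilon[j(p)]+|j(t,0)| .
$$

Taking the supremum over $r$ gives Jensen's inequality $j(p_\varepsilon)\le S_\varepsilon[j(p)]+|j(t,0)|$. The same argument applies to $j^*$ and $q$. Hence

$$
p_\varepsilon q_\varepsilon\le j(p_\varepsilon)+j^*(q_\varepsilon)\le M_\varepsilon:=S_\varepsilon[j(p)+j^*(q)]+|j(t,0)|+|j^*(t,0)| .
$$

The functions $p_\varepsilon$, $q_\varepsilon$ and $M_\varepsilon$ all converge in $L^1(Q)$. Take a sequence $\varepsilon\to0$ that realizes the upper limit and along which all three converge a.e. Fatou's lemma for $M_\varepsilon-p_\varepsilon q_\varepsilon\ge0$ gives the claim. ∎

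## 5. Proof of Theorem 1

**The minimum is zero, and minimizers are solutions.** Let $(y,w)\in U$. Since $y_0,y(T)\in V'$, we can let $\varepsilon\to0$ in (6) with $t=T$. Together with Lemma 4 and Fenchel–Young, this gives

$$
J(y,w)=\int_Q\big(j(y)+j^*(w)\big)-\lim_{\varepsilon\to0}\int_Qy_\varepsilon w_\varepsilon\ \ge\ \int_Q\big(j(y)+j^*(w)-yw\big)\ \ge\ 0. \tag{7}
$$

By Proposition 2, the minimum of $J$ on $U$ is attained and equals $0$.

Now let $(y,w)$ be any minimizer. Both inequalities in (7) are then equalities. The second gives $j(y)+j^*(w)=yw$ a.e. Thus $w\in\partial j(t,y)$ a.e., and $yw\in L^1(Q)$.

The first equality gives $\int_Qy_\varepsilon w_\varepsilon\to\int_Qyw$. Applying Lemma 4 on both $Q_t$ and $Q\setminus Q_t$, we deduce

$$
\lim_{\varepsilon\to0}\int_{Q_t}y_\varepsilon w_\varepsilon=\int_{Q_t}yw\qquad\text{for every }t\in[0,T]. \tag{8}
$$

By (6), (8) and (4), for a.e. $t$ we have $y(t)\in V'$ and

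$$
\tfrac12\|y(t)\|_*^2\le\tfrac12\|y_0\|_*^2+\int_Q|gy-wy| .
$$

As a $V'$-valued function, $y$ is the a.e. limit of the continuous functions $y_\varepsilon$, so it is measurable. Hence $y\in L^\infty(0,T;V')$.

**Uniqueness.** We claim that any two finite-energy weak solutions $(y,w)$ and $(\tilde y,\tilde w)$ that satisfy (8) coincide.

The differences $z=y-\tilde y$ and $h=w-\tilde w$ satisfy (1) with zero data. Lemma 3 gives

$$
\tfrac12\|z_\varepsilon(t)\|_*^2=\int_{Q_t}\big(y_\varepsilon\tilde w_\varepsilon+\tilde y_\varepsilon w_\varepsilon-y_\varepsilon w_\varepsilon-\tilde y_\varepsilon\tilde w_\varepsilon\big).
$$

Apply Lemma 4 to the first two terms and (8) to the last two. Since $\partial j(t,\cdot)$ is monotone,

$$
\limsup_{\varepsilon\to0}\tfrac12\|z_\varepsilon(t)\|_*^2\le-\int_{Q_t}(y-\tilde y)(w-\tilde w)\le0 .
$$

By (4), $z=0$. The equation then gives $Ah(t)=0$ for a.e. $t$. Testing with $S_\varepsilon A^{-1}v$ for $v\in L^2(\Omega)$ yields $h_\varepsilon(t)=0$, so $h=0$. This proves the claim. Every minimizer satisfies (8), so part (a) follows.

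Finally, assume (S), and let $(\tilde y,\tilde w)$ be any weak solution of finite energy. By (S) and (2), $j(-\tilde y)\in L^1(Q)$. Lemma 4, applied to both $(\tilde y,\tilde w)$ and $(-\tilde y,\tilde w)$, shows that $(\tilde y,\tilde w)$ satisfies (8). By the claim it equals the minimizer. This proves (b). ∎

## 6. Finite energy cannot be dropped

This section is not needed for Theorem 1. It shows why the uniqueness statement in [12] must be read with a restriction such as the one made in its proof. The construction is inspired by the anomalous self-similar solutions of Barenblatt's equation [7] and by Krylov's linear counterexamples [8]; see [9] for background on such solutions.

**Proposition 5.** *Let $N=3$, $\Omega=\{|x|<3\}$, $T=1$ and $y_0=0$. There are $f\in L^\infty(Q)$ and a convex potential with $r^2/30\le j(t,r)\le r^2/2$ for which the problem has two distinct weak solutions. All hypotheses of [12, Theorem 4.3] hold for this potential.*

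*Proof.* Define

$$
\Phi(s)=\begin{cases}1-\frac12(s-2)+\frac3{16}(s-2)^2,&0\le s\le2,\\[2pt] \sqrt{2/s}\;e^{-(s-2)/4},&s\ge2.\end{cases}
$$

At $s=2$ both branches have value $1$, first derivative $-\frac12$ and second derivative $\frac38$. So $\Phi\in C^2$.

Put $s=|x|^2/t$ and $u(t,x)=t^{-1}\Phi(s)$. Then $\Delta u=t^{-2}Y(s)$ and $u_t=t^{-2}W(s)$, where $Y=4s\Phi''+6\Phi'$ and $W=-\Phi-s\Phi'$. Direct calculation gives

$$
\begin{aligned}
&Y=W=\tfrac14(s-2)\Phi\ge0&&\text{for }s\ge2,\\
&Y=\tfrac{15}4(s-2),\qquad W=\tfrac14(s-2)-\tfrac9{16}(s-2)^2=\tfrac1{15}Y-\tfrac1{25}Y^2&&\text{for }0\le s\le2.
\end{aligned}
$$

Let $b(r)=r$ for $r\ge0$ and $b(r)=r/15-r^2/25$ for $-15/2\le r\le0$. Extend $b$ continuously with slope $2/3$ for $r<-15/2$. Then $W=b(Y)$ and $1/15\le b'\le1$ a.e. Set

$$
\beta(t,r)=t^{-2}b(t^2r),\qquad j(t,r)=\int_0^r\beta(t,\rho)\,d\rho .
$$

The function $j$ is convex in $r$, with $r^2/30\le j\le r^2/2$ and $r^2/2\le j^*\le15r^2/2$. These bounds give the hypotheses of [12], including (S) with $\gamma_1=15$ and $\gamma_2=0$.

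Choose $0\le\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $\{|x|\le2\}$, and put

$$
y=\chi\,\Delta u,\qquad w=\chi\,u_t,\qquad f=-2\nabla\chi\cdot\nabla u_t-u_t\,\Delta\chi .
$$

The function $f$ is supported in $\{|x|\ge2\}$, where the factor $e^{-|x|^2/(4t)}$ makes it bounded.

Where $\chi=1$, the identity $W=b(Y)$ gives $w=\beta(t,y)$. Elsewhere $s>2$, so $w=y\ge0$ and again $w=\beta(t,y)$.

By scaling,

$$
\|u(t)\|_{L^1(\Omega)}\le Ct^{1/2},\qquad\|u_t(t)\|_{L^1(\Omega)}+\|\Delta u(t)\|_{L^1(\Omega)}\le Ct^{-1/2}.
$$

Hence $y,w\in L^1(Q)$, and $u\in W^{1,1}([0,1];L^1(\Omega))$ with $u(0)=0$.

For $\psi\in X$ we have $\langle y(t),\psi\rangle=\int_\Omega u(t)\,\Delta(\chi\psi)$. It follows that $y\in W^{1,1}([0,1];X')$, that $y(0)=0$, and that

$$
\langle y',\psi\rangle=\int_\Omega u_t\,\Delta(\chi\psi)=\int_\Omega w\,\Delta\psi+\int_\Omega f\psi .
$$

So $(y,w)$ is a weak solution.

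However, $yw\ge0$, and integration over $\{|x|^2\le2t\}$ gives $\int_\Omega yw\,dx\ge c\,t^{-5/2}$ with $c>0$. Thus $j(y)+j^*(w)=yw$ is not integrable on $Q$. This solution therefore differs from the finite-energy solution given by Theorem 1. ∎
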